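\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\flr}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof for diagonal self-affine measures]{A short proof of the dimension formula for diagonal self-affine measures}
\author{Claude}
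\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 37C45, 94A17}
\keywords{Self-affine measure, Lyapunov dimension, exponential separation, Gaussian noise}

\begin{document}

\begin{abstract}
Z.~Feng proved that a diagonal self-affine measure on $\R^d$ with distinct Lyapunov exponents and exponentially separated coordinates has dimension $\min\{d,\dim_L\}$, where $\dim_L$ is its Lyapunov dimension. We give a short proof of this theorem. Entropy is measured through Gaussian noise, so that its derivative in the scale is a mean square error, and the entropy increase step becomes a Taylor expansion followed by the Cauchy--Schwarz inequality. No random measures, repeated convolutions or inverse theorems are needed. The proof also allows equal Lyapunov exponents, as long as no two coordinates have the same list of contraction ratios.
\end{abstract}

\maketitle

\section{Introduction}

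\subsection{Background and main results}
Overlaps between the pieces of a self-affine measure are expected to lower its dimension only for algebraic reasons. For diagonal systems with exponentially separated coordinates, a theorem of Z.~Feng \cite{Feng} confirms this. Our purpose is to give a short proof of that theorem.

Let $\Lambda$ be a finite set and let $\Phi=\{\varphi_i(x)=A_ix+t_i\}_{i\in\Lambda}$ be an iterated function system on $\R^d$ with
\[
A_i=\diag(r_{i,1},\dots,r_{i,d}),\qquad 0<|r_{i,j}|<1,\qquad t_i=(t_{i,1},\dots,t_{i,d}).
\]
Its attractor is denoted by $K_\Phi$, and its $j$-th coordinate is the system $\Phi_j=\{x\mapsto r_{i,j}x+t_{i,j}\}_{i\in\Lambda}$ on $\R$. A probability vector $p=(p_i)_{i\in\Lambda}$ determines the \emph{self-affine measure} $\mu$, the probability measure solving $\mu=\sum_ip_i\,\varphi_i\mu$. D.-J.~Feng and Hu \cite{FH} showed that $\mu$ is exact dimensional. We write $\dim\mu$ for its dimension.

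Put $H(p)=-\sum_ip_i\log p_i$ and $\chi_j=-\sum_ip_i\log|r_{i,j}|$. We order the coordinates so that the \emph{Lyapunov exponents} satisfy $\chi_1\le\dots\le\chi_d$, and set $S_j=\chi_1+\dots+\chi_j$, with $S_0=0$. The \emph{Lyapunov dimension} $\dim_L(\Phi,p)$ equals $m+(H(p)-S_m)/\chi_{m+1}$ if $S_m\le H(p)<S_{m+1}$, and equals $dH(p)/S_d$ if $H(p)\ge S_d$. Thus
\begin{equation}\label{eq:dimL}
\min\{d,\dim_L(\Phi,p)\}=\sum_{j=1}^d\frac{\min\{H(p),S_j\}-\min\{H(p),S_{j-1}\}}{\chi_j}.
\end{equation}
Following Falconer's work on sets \cite{Fal}, Jordan, Pollicott and Simon \cite{JPS} proved that this is the value of $\dim\mu$ for almost all translations when the ratios are less than $1/2$ in modulus. For individual systems one uses the following condition, which comes from Hochman \cite{Ho14}.

\begin{definition}\label{def:sep}
A system $\{\psi_i\}_{i\in\Lambda}$ of affine maps of $\R$ is \emph{exponentially separated} if there is $B>0$ such that, for infinitely many $n$, we have $|\psi_u(0)-\psi_v(0)|\ge2^{-Bn}$ whenever $u,v\in\Lambda^n$ are distinct and $\psi_u,\psi_v$ have the same slope. Here $\psi_u=\psi_{u_1}\circ\dots\circ\psi_{u_n}$.
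\end{definition}

\begin{theorem}\label{thm:main}
Let $\Phi_1,\dots,\Phi_d$ be exponentially separated. Suppose that $\chi_1<\dots<\chi_d$ or, more generally, that
\begin{equation}\label{eq:distinct}
\text{for all $j\ne k$ there is $i\in\Lambda$ with $p_i>0$ and $r_{i,j}\ne r_{i,k}$.}
\end{equation}
Then $\dim\mu=\min\{d,\dim_L(\Phi,p)\}$.
\end{theorem}

The case $\chi_1<\dots<\chi_d$ is the main theorem of \cite{Feng}. Before that, Hochman \cite{Ho14} had treated $d=1$, B\'ar\'any, Rams and Simon \cite{BRS} certain planar systems, and Rapaport \cite{Ra23} the systems with distinct exponents whose linear parts lie, up to signs, in a one-parameter group.

On the line, exponential separation has recently been weakened to the absence of exact overlaps by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK26}. Rapaport \cite{Ra26} extended this to diagonal self-affine sets, and to measures for which all the $A_i$ are equal. We do not weaken the separation hypothesis here. On the other hand, those results do not cover nonhomogeneous diagonal measures with $d\ge2$, and the argument in \cite{Feng} is the only earlier proof of Feng's theorem that we know.

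\begin{remark}
The extension from distinct exponents to \eqref{eq:distinct} appears to be new, and costs no extra work. Condition \eqref{eq:distinct} cannot be omitted, as is shown by the homothetic example in \cite[Section 1.1]{Feng}, which is based on \cite[Example 1.2]{Ho17}.
\end{remark}

\subsection{An application}
Let $\dim_A\Phi$ be the affinity dimension of \cite{Fal}. The formula for $\dim_HK_\Phi$ below is due to Rapaport \cite{Ra23} when the vectors $(|r_{i,j}|)_{i\in\Lambda}$ are distinct, and measures of full dimension were found for $d=2$ in \cite[Section 1.2]{Feng}. Since we allow equal exponents, both conclusions follow directly in every dimension.

\begin{corollary}
Let $\Phi_1,\dots,\Phi_d$ be exponentially separated, and let the $d$ vectors $(r_{i,j})_{i\in\Lambda}$ be distinct. Then there is $p$ such that $\dim\mu=\dim_HK_\Phi=\min\{d,\dim_A\Phi\}$.
\end{corollary}

\begin{proof}
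Let $a=\dim_A\Phi$. By \cite[Theorem 2.1]{Fr}, the numbers $p_i=\prod_j|r_{i,j}|^{\theta_j}$ sum to $1$, where $\theta$ is a suitable rearrangement of $(1,\dots,1,a-\flr a,0,\dots,0)$, with $\flr a$ ones, if $a<d$, and $\theta=(a/d,\dots,a/d)$ otherwise. Then $H(p)=\sum_j\theta_j\chi_j$, whence $\dim_L(\Phi,p)\ge a$. Theorem~\ref{thm:main} gives $\dim\mu\ge\min\{d,a\}$, while $\dim\mu\le\dim_HK_\Phi\le\min\{d,a\}$ by \cite{Fal}.
\end{proof}

\subsection{About the proof}\label{subsec:about}
Let $\omega_1,\omega_2,\dots$ be independent symbols with law $p$. The random point
\[
X=(X_1,\dots,X_d)=\lim_{n\to\infty}\varphi_{\omega_1}\circ\dots\circ\varphi_{\omega_n}(0)
\]
has law $\mu$. Let $\mu_j$ be the law of $(X_1,\dots,X_j)$. With $I$ denoting mutual information, set
\[
\kappa_j=I(\omega_1;X_1,\dots,X_j),\qquad\text{so that}\quad0=\kappa_0\le\kappa_1\le\dots\le\kappa_d\le H(p).
\]
As in \cite{BRS,Ra23}, the starting point is the Ledrappier--Young formula. It holds for every diagonal system, without any separation and with equal exponents allowed. The numbers $\kappa_j$ are the projection entropies of \cite{FH} for the Bernoulli measure $p^{\mathbb N}$.

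\begin{theorem}[{Feng and Hu \cite[Theorem 2.11]{FH}}]\label{thm:FH}
For $1\le j\le d$, the measure $\mu_j$ is exact dimensional and $\dim\mu_j=\sum_{k=1}^j(\kappa_k-\kappa_{k-1})/\chi_k$.
\end{theorem}

The problem is therefore to compute the $\kappa_j$. We do so one coordinate at a time.

\begin{theorem}\label{thm:step}
Assume \eqref{eq:distinct}, and let $\Phi_d$ be exponentially separated. If $\kappa_j=S_j$ for all $j<d$ and $\kappa_d<S_d$, then $\kappa_d=H(p)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:step}]
By \eqref{eq:dimL} and Theorem~\ref{thm:FH}, it is enough to show that $\kappa_j=\min\{H(p),S_j\}$ for every $j$. This is clear for $j=0$. Let $j\ge1$ and assume it for all smaller indices. If $\kappa_{j-1}=H(p)$, then $\kappa_j=H(p)\le S_j$ and we are done. Otherwise $\kappa_k=S_k$ for all $k<j$, and $\dim\mu_j\le j$ gives $\kappa_j\le S_j$. Now either $\kappa_j=S_j$, or Theorem~\ref{thm:step} applies to the first $j$ coordinates and gives $\kappa_j=H(p)$. In both cases $\kappa_j=\min\{H(p),S_j\}$.
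\end{proof}

To prove Theorem~\ref{thm:step} we write $X=A(V+X')$, where the matrix $A$ and the vector $V$ depend on the first $n$ symbols and $X'$ is an independent sample from $\mu$. We observe $V$ through Gaussian noise of size $2^{-s_j}$ in the $j$-th coordinate. Let $M(s)$ be the information this gives about $V$ and, roughly, let $J(s)$ be the information it gives about $X$. At $s=0$ both equal $n\kappa_d+o(n)$. As the noise decreases, $J$ has no room to grow, whereas separation forces $M$ to reach $nH(p)-o(n)$. Two facts then show that $\kappa_d=H(p)$.
\begin{itemize}
\item Since $\kappa_d<S_d$, at \emph{every} scale $s\in\R^d$ there is a coordinate in which $\mu$ is not smooth. By always refining such a coordinate we get a path of scales (Proposition~\ref{prop:path}).
\item In such a coordinate, $M$ cannot grow unless $J$ grows (Proposition~\ref{prop:increase}).
\end{itemize}

In \cite{Ra23,Feng} the scales follow the shapes of the cylinders. To make these shapes agree, \cite{Feng} disintegrates $\mu$ into random measures and proves a Ledrappier--Young formula for them. Entropy increase is then derived from estimates on component measures, the Berry--Esseen theorem for repeated self-convolutions, and the Kaimanovich--Vershik lemma. Our path need not follow the cylinders, and all of these steps disappear. Besides Theorem~\ref{thm:FH} and textbook information theory, we quote only the two classical facts \eqref{eq:young} and \eqref{eq:immse}.

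Several ingredients have earlier sources. The plan of playing entropy increase against separation is Hochman's \cite{Ho14}. So is the principle that the directions in which $\mu$ is smooth should be invariant under the linear parts \cite{Ho17}, which lies behind our use of \eqref{eq:distinct}. Nonconformal scales were brought to this problem in \cite{Ra23}, and Lemma~\ref{lem:ends}(ii) is a counterpart of \cite[Lemma 4.1]{Ra23}. Gaussian smoothing of self-similar measures was used by Breuillard and Varj\'u \cite{BV} and by Kittle \cite{Ki}, whose notion of detail resembles our $a_j(s)$. Wu and Verd\'u \cite{WV} related mean square error to dimension. Kittle and Kogler \cite{KK25} avoid inverse theorems for self-similar measures by summing variances. They also report in \cite{KK26} a short proof of Hochman's theorem in their supplementary material. We have not seen that proof, and claim no priority for the case $d=1$ of our argument.

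\subsection{Structure of the article}
Section~\ref{sec:prelim} defines entropy at a scale. The two facts above are proved in Sections~\ref{sec:path} and~\ref{sec:increase}, and combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are to base $2$. The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $\one=(1,\dots,1)$. Inequalities between vectors and integer parts of vectors are taken coordinatewise. For $s\in\R^d$ we write $2^s=\diag(2^{s_1},\dots,2^{s_d})$. The $j$-th partial derivative of a function on $\R^d$ is denoted by $\partial_j$. Constants in $O(\cdot)$ depend only on $\Phi$ and $p$.

\subsection{The setup}
From now on the hypotheses of Theorem~\ref{thm:step} are in force, and $\kappa=\kappa_d$. We discard the symbols with $p_i=0$, which affects neither the hypotheses nor the conclusion. Theorem~\ref{thm:FH} gives
\begin{equation}\label{eq:dims}
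\chi_d\dim\mu=d\chi_d-S_d+\kappa\qquad\text{and, if $d>1$,}\qquad\dim\mu_{d-1}=d-1.
\end{equation}
For a word $u$, possibly empty, $\varphi_u$, $A_u$ and $p_u$ denote the corresponding composition and products. Let $X^{(n)}$ be the point coded by $\omega_{n+1},\omega_{n+2},\dots$. It has law $\mu$, is independent of $\omega_1,\dots,\omega_n$, and satisfies $X=\varphi_{\omega_1\cdots\omega_n}(X^{(n)})$. Finally, $G$ is a standard Gaussian vector in $\R^d$, independent of the symbols.

\subsection{Entropy at a scale}
We use the chain rule and the data processing inequality freely; see \cite{CT,Gr}. If a bounded random vector $W$ has an exact dimensional law $\nu$, then by Young \cite{Yo},
\begin{equation}\label{eq:young}
H(\flr{2^tW})=t\dim\nu+o(t)\qquad\text{as }t\to\infty.
\end{equation}
We also need de Bruijn's identity, in the form given by Guo, Shamai and Verd\'u \cite[Theorem~1]{GSV}: if $W$ is a bounded real random variable and $N$ is an independent standard Gaussian, then
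\begin{equation}\label{eq:immse}
\frac{d}{dt}I(W;W+2^{-t}N)=\E\bigl(N-\E[N\mid W+2^{-t}N]\bigr)^2\qquad\text{for all }t\in\R.
\end{equation}
(Take the signal-to-noise ratio in \cite{GSV} to be $4^t$, and convert to bits.)

Let $W$ be a bounded random vector in $\R^d$ and $U$ another random variable, with $(W,U)$ independent of $G$. The \emph{entropy of $W$ at scale $s\in\R^d$ given $U$} is
\[
H_s(W\mid U)=I(W;W+2^{-s}G\mid U).
\]
We write $H_s(W)$ when there is no conditioning.

\begin{lemma}\label{lem:scale}
Let $Z=W+2^{-s}G$.
\begin{enumerate}[\rm(i)]
\item $\dfrac{\partial}{\partial s_j}H_s(W\mid U)=\E\bigl(G_j-\E[G_j\mid Z,U]\bigr)^2\in[0,1]$.
\item $H_s(W\mid U)=H(\flr{2^sW}\mid U)+O(1)$, with a constant depending only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z'$ consist of the coordinates of $Z$ other than $Z_j$. Since $G_j$ is independent of $(W,Z',U)$,
\[
H_s(W\mid U)=I(W;Z'\mid U)+I(W_j;Z_j\mid Z',U).
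\]
The first term does not depend on $s_j$. For the second, apply \eqref{eq:immse} to the conditional law of $W_j$ given $(Z',U)$ and average. The derivative in \eqref{eq:immse} lies in $[0,1]$, so we may differentiate under the expectation.

(ii) After rescaling and conditioning, we may assume that $s=0$ and $U$ is constant. With $Q=\flr W$,
\[
I(W;Z)=H(Q)-H(Q\mid Z)+I(W;Z\mid Q).
\]
As $\flr Z-Q-\flr G\in\{0,1\}^d$, we have $H(Q\mid Z)\le H(\flr Z-Q)\le H(\flr G)+d$. Next, writing $h$ for differential entropy, $I(W;Z\mid Q)\le h(Z-Q)-h(G)$. This is at most $d/2$, because each coordinate of $Z-Q$ has variance at most $2$ and Gaussians maximize entropy for a given variance.
\end{proof}

\section{A path of scales}\label{sec:path}

For $s\in\R^d$ let $f_s$ be the density of $X+2^{-s}G$, and define
\[
D(s)=s_1+\dots+s_d-H_s(X),\qquad a_j(s)=2^{-s_j}\int_{\R^d}|\partial_jf_s(x)|\,dx.
\]
Thus $D$ is the entropy deficit of $\mu$, and $a_j(s)$ measures how far $\mu$ is from being smooth in the $j$-th coordinate at scale $s$.

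\begin{lemma}\label{lem:a}
For all $s\in\R^d$ and $1\le j\le d$ the following hold.
\begin{enumerate}[\rm(i)]
\item $a_j(s)^2\le\partial_jD(s)\le2a_j(s)^{2/3}$.
\item If $s\le s'$, then $a_j(s)\le2^{s_j'-s_j}a_j(s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=X+2^{-s}G$ and $\xi=\E[G_j\mid Z]$. Lemma~\ref{lem:scale}(i) gives $\partial_jD(s)=1-\E(G_j-\xi)^2=\E\xi^2$. Differentiating the Gaussian kernel gives $\xi=-2^{-s_j}\partial_jf_s(Z)/f_s(Z)$, so $\E|\xi|=a_j(s)$. Now (i) follows from $\E\xi^4\le\E G_j^4=3$ and H\"older's inequality:
\[
(\E|\xi|)^2\le\E\xi^2\le(\E|\xi|)^{2/3}(\E\xi^4)^{1/3}.
\]
If $s\le s'$, then $f_s$ is the convolution of $f_{s'}$ with a probability measure. Hence $\|\partial_jf_s\|_1\le\|\partial_jf_{s'}\|_1$, which is (ii).
\end{proof}

\begin{proposition}\label{prop:path}
There are $c>0$ and indices $j_0,j_1,\dots\in\{1,\dots,d\}$ such that the path $\zeta\colon[0,\infty)\to\R^d$ defined by $\zeta(0)=0$ and $\zeta(t)=\zeta(k)+(t-k)e_{j_k}$ for $t\in[k,k+1]$ satisfies:
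\begin{enumerate}[\rm(i)]
\item $a_{j_k}(\zeta(t))\ge c$ for all integers $k\ge0$ and all $t\in[k,k+1]$;
\item $\zeta_d(t)\ge c^2t-o(t)$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell_i=(-\log|r_{i,j}|)_{j=1}^d$, and choose $b>0$ with $\ell_i\le b\one$ for all $i$. Given $\omega_1=i$, the point $X$ has law $\varphi_i\mu$. By the chain rule, data processing and the symmetry of $G$, every $s\in\R^d$ satisfies
\[
H_s(X)=I(\omega_1;X+2^{-s}G)+H_s(X\mid\omega_1)\le\kappa+\sum_ip_iH_{s-\ell_i}(X).
\]
Since $\sum_ip_i\ell_i=(\chi_1,\dots,\chi_d)$ and $D$ is nondecreasing in each coordinate, this gives
\[
D(s)\ge S_d-\kappa+\sum_ip_iD(s-\ell_i)\ge S_d-\kappa+D(s-b\one).
\]
Join $s-b\one$ to $s$ by $d$ segments parallel to the axes. Both parts of Lemma~\ref{lem:a} together yield
\[
0<S_d-\kappa\le D(s)-D(s-b\one)\le2db\bigl(2^b\max_ja_j(s)\bigr)^{2/3}.
\]
So there is $c>0$ with $\max_ja_j(s)\ge2c$ for all $s\in\R^d$. Choose $j_k$ recursively so that $a_{j_k}(\zeta(k))\ge2c$. Then (i) follows from Lemma~\ref{lem:a}(ii).

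By (i) and Lemma~\ref{lem:a}(i), $D(\zeta(t))\ge D(0)+c^2t$. Let $\widehat D$ be the deficit of $\mu_{d-1}$, defined on $\R^{d-1}$ in the same way as $D$, with $\widehat D=0$ if $d=1$. Dropping the last coordinate cannot increase mutual information, so $D(s)\le s_d+\widehat D(s_1,\dots,s_{d-1})$. As $\widehat D$ is nondecreasing and $\zeta(t)\le t\one$,
\[
D(0)+c^2t\le\zeta_d(t)+\widehat D(t,\dots,t).
\]
The last term is $o(t)$ by Lemma~\ref{lem:scale}(ii), \eqref{eq:young} and \eqref{eq:dims}. This proves (ii).
\end{proof}

\section{The entropy increase inequality}\label{sec:increase}

Given $n\ge1$, set
\[
w=\omega_1\cdots\omega_n,\qquad A=A_w,\qquad V=A^{-1}\varphi_w(0),\qquad Y=(X,\omega_{n+1},\dots,\omega_{n+d}).
\]
Then
\begin{equation}\label{eq:split}
A^{-1}X=V+X^{(n)}.
\end{equation}
The two functions described in Section~\ref{subsec:about} are
\[
M_n(s)=H_s(V\mid A),\qquad J_n(s)=H_s(V\mid A)-H_s(V\mid A,Y).
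\]
The $d$ extra symbols in $Y$ carry only a bounded amount of information. They will let us isolate a single coordinate of the noise.

\begin{proposition}\label{prop:increase}
There is $C=C(\Phi,p)$ such that, for all $n\ge1$, $s\in\R^d$, $1\le j\le d$ and $L\ge0$, we have $\partial_jJ_n(s+L\one)\ge0$ and
\[
a_j(s)\,\partial_jM_n(s+L\one)\le C2^L\sqrt{\partial_jJ_n(s+L\one)}+C2^{-L}.
\]
\end{proposition}

\begin{proof}
Put
\[
\varepsilon=2^{-L},\qquad Z=V+\varepsilon2^{-s}G,\qquad R=G_j-\E[G_j\mid Z,A],\qquad R'=\E[R\mid Z,A,Y].
\]
Then $R$ is a function of $(w,G)$ with $\E R=0$ and $\E R^2\le1$. Moreover $R-R'=G_j-\E[G_j\mid Z,A,Y]$. By Lemma~\ref{lem:scale}(i) and orthogonality,
\begin{equation}\label{eq:derivs}
\begin{aligned}
\partial_jM_n(s+L\one)&=\E R^2=\E[RG_j],\\
\partial_jJ_n(s+L\one)&=\E R^2-\E(R-R')^2=\E(R')^2.
\end{aligned}
\end{equation}
We bound $\E(R')^2$ from below by finding a bounded function $\Theta$ of $(Z,A,Y)$ that correlates with $R$.

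First define $\psi(x)=\E\sgn\bigl(\partial_jf_s(x+2^{-s}G)\bigr)$, so that $|\psi|\le1$. For $v\in\R^d$ let
\[
g(v)=\E\,\psi(X-2^{-s}v)=\int\sgn\bigl(\partial_jf_s(x)\bigr)\,f_s(x+2^{-s}v)\,dx.
\]
Differentiate under the integral. With $\rho$ denoting the density of $G$, we get
\begin{equation}\label{eq:g}
\partial_jg(0)=a_j(s),\qquad|\partial_k\partial_lg|\le2^{-s_k-s_l}\|\partial_k\partial_lf_s\|_1\le\|\partial_k\partial_l\rho\|_1=O(1)\quad\text{for all }k,l.
\end{equation}

Next, for each $k\ne j$ use \eqref{eq:distinct} to choose a symbol $i(k)$ with $r_{i(k),j}\ne r_{i(k),k}$. The orthogonal projection $\pi_j$ onto $\R e_j$ can be written as
\begin{equation}\label{eq:proj}
\pi_j=\prod_{k\ne j}\frac{A_{i(k)}^{-1}-r_{i(k),k}^{-1}\,\mathrm{Id}}{r_{i(k),j}^{-1}-r_{i(k),k}^{-1}}=\sum_{|u|<d}\alpha_uA_u^{-1}.
\end{equation}
Indeed, the $k$-th factor is diagonal, with $j$-th entry $1$ and $k$-th entry $0$. The sum comes from expanding the product, and its real coefficients $\alpha_u$ depend only on $\Phi$ and $j$.

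Let $E_u$ be the event that $\omega_{n+1}\omega_{n+2}\cdots$ begins with the word $u$, and set
\[
\Theta=\sum_{|u|<d}\frac{\alpha_u}{p_u}\,1_{E_u}\,\psi\bigl(\varphi_u^{-1}(A^{-1}X-Z)\bigr).
\]
This is a function of $(Z,A,Y)$, and $|\Theta|=O(1)$. By \eqref{eq:split}, $A^{-1}X-Z=X^{(n)}-\varepsilon2^{-s}G$. On $E_u$ we have $X^{(n)}=\varphi_u(X^{(n+|u|)})$, and since diagonal matrices commute,
\[
\varphi_u^{-1}(A^{-1}X-Z)=X^{(n+|u|)}-2^{-s}(\varepsilon A_u^{-1}G).
\]
The event $E_u$, the point $X^{(n+|u|)}$ and the pair $(w,G)$ are independent, and $E_u$ has probability $p_u$. Taylor's formula, \eqref{eq:g} and \eqref{eq:proj} therefore give
\begin{align*}
\E[\Theta\mid w,G]=\sum_u\alpha_u\,g(\varepsilon A_u^{-1}G)
&=g(0)\sum_u\alpha_u+\varepsilon\langle\nabla g(0),\pi_jG\rangle+O(\varepsilon^2|G|^2)\\
&=g(0)\sum_u\alpha_u+\varepsilon a_j(s)G_j+O(\varepsilon^2|G|^2).
\end{align*}
Multiply by $R$ and take expectations. The constant term vanishes and $\E[|R|\,|G|^2]=O(1)$, so
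\[
\varepsilon a_j(s)\,\E[RG_j]=\E[R\Theta]+O(\varepsilon^2)=\E[R'\Theta]+O(\varepsilon^2)\le C\sqrt{\E(R')^2}+C\varepsilon^2.
\]
Divide by $\varepsilon$ and use \eqref{eq:derivs}.
\end{proof}

\section{Proof of Theorem~\ref{thm:step}}\label{sec:proof}

We shall integrate Proposition~\ref{prop:increase} along the path $\zeta$. The next lemma supplies the values at the two ends. Let $B$ be the constant of Definition~\ref{def:sep} for $\Phi_d$, and let $\mathcal N$ be the corresponding infinite set of integers $n$.

\begin{lemma}\label{lem:ends}
The following hold.
\begin{enumerate}[\rm(i)]
\item $J_n(s)\le n\kappa+O(1)$ for all $n$ and $s$.
\item For fixed $L\ge0$, both $M_n(L\one)$ and $J_n(L\one)$ equal $n\kappa+o(n)$ as $n\to\infty$.
\item If $n\in\mathcal N$ and $s_d\ge Bn$, then $M_n(s)\ge nH(p)-O(\log(n+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $A$ depends only on how often each symbol occurs in $w$. Hence
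\begin{equation}\label{eq:HA}
H(A)\le|\Lambda|\log(n+1).
\end{equation}

(i) Given $\omega_1,\dots,\omega_{k-1}$, the points $X$ and $X^{(k-1)}$ determine each other, and $(\omega_k,X^{(k-1)})$ has the law of $(\omega_1,X)$. So $I(w;X)=\sum_{k=1}^nI(\omega_k;X\mid\omega_1,\dots,\omega_{k-1})=n\kappa$. Let $Z=V+2^{-s}G$. Since $Y$ and $Z$ are independent given $(A,V)$, expanding $I(V,Y;Z\mid A)$ in two ways shows that $J_n(s)=I(Y;Z\mid A)$. Therefore
\[
J_n(s)\le I(Y;Z,A)\le I(Y;w)\le I(X;w)+d\log|\Lambda|=n\kappa+O(1).
\]

(ii) By \eqref{eq:split}, $V$ lies in $A^{-1}X-K_\Phi$, a set of bounded diameter determined by $(A,Y)$. Lemma~\ref{lem:scale}(ii) gives
\[
0\le M_n(L\one)-J_n(L\one)=H_{L\one}(V\mid A,Y)=O(L+1).
\]
Also $M_n(L\one)\ge M_n(0)=H(\flr V\mid A)+O(1)$. In view of (i), it remains to show that $H(\flr V\mid A)\ge n\kappa-o(n)$.

Let $\lambda_1,\dots,\lambda_d$ be the moduli of the diagonal entries of $A$, and let $t=n\chi_d$. By \eqref{eq:split}, the pair $(A,\flr V)$ confines $X$ to a box with sides $O(\lambda_j)$. Counting the cubes of side $2^{-t}$ that meet this box, we obtain
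\[
H(\flr{2^tX})\le H(A)+H(\flr V\mid A)+\sum_{j=1}^d\E\max\{0,t+\log\lambda_j\}+O(1).
\]
By the law of large numbers $n^{-1}\log\lambda_j\to-\chi_j$ in $L^1$, so the sum is $n(d\chi_d-S_d)+o(n)$. By \eqref{eq:young} and \eqref{eq:dims}, the left side is $n(d\chi_d-S_d+\kappa)+o(n)$. Together with \eqref{eq:HA}, this gives the required bound.

(iii) Two distinct words of length $n$ with the same linear part give values of $V$ whose last coordinates differ by at least $2^{-Bn}$. Hence $A$ and $\flr{2^sV}$ determine $w$, and $H(\flr{2^sV}\mid A)=nH(p)-H(A)$. Now apply Lemma~\ref{lem:scale}(ii) and \eqref{eq:HA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Take $c$ and $\zeta$ from Proposition~\ref{prop:path}, and $C$ from Proposition~\ref{prop:increase}. Fix $L\ge0$. Let $n\in\mathcal N$ be large and put $T=2Bn/c^2$, so that $\zeta_d(T)\ge Bn$. The functions
\[
m(t)=M_n(\zeta(t)+L\one),\qquad q(t)=J_n(\zeta(t)+L\one)
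\]
are Lipschitz by Lemma~\ref{lem:scale}(i). By Propositions~\ref{prop:path}(i) and~\ref{prop:increase}, at every noninteger $t>0$,
\[
c\,m'(t)\le C2^L\sqrt{q'(t)}+C2^{-L}.
\]
Integrating over $[0,T]$ and using the Cauchy--Schwarz inequality gives
\[
c\,\bigl(m(T)-m(0)\bigr)\le C2^L\sqrt{T\bigl(q(T)-q(0)\bigr)}+C2^{-L}T.
\]
By Lemma~\ref{lem:ends}, $m(T)-m(0)\ge n(H(p)-\kappa)-o(n)$ and $q(T)-q(0)\le o(n)$. Divide by $n$ and let $n\to\infty$ in $\mathcal N$ to get
\[
c\,(H(p)-\kappa)\le2^{-L}\cdot\frac{2BC}{c^2}.
\]
The constants $B$, $C$ and $c$ do not depend on $L$. Letting $L\to\infty$ yields $H(p)\le\kappa$, and hence $\kappa=H(p)$.
\end{proof}

\end{document}
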